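\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\title[Square Root Shadowing and Summability]{Square Root Shadowing and the Summability Condition for Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which rational maps have the H\"older shadowing property with exponent $1/2$, the largest exponent compatible with a failure of hyperbolicity. They are the maps without parabolic cycles whose critical points in the Julia set are simple and satisfy $\sum_n|Df^n(f(c))|^{-1}<\infty$. We also find the optimal shadowing exponent of every map satisfying this summability condition. Finally, we prove that at every such map the Julia set depends H\"older continuously on the map, with the same exponent.
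\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with how accurately the pseudo-orbits of a non-hyperbolic rational map can be followed by true orbits.

Let $f$ be a rational map of degree at least two, with Julia set $J=J(f)$. Distances $d(\cdot,\cdot)$ and derivatives $|Df|$ are measured in the spherical metric of $\Sph$. A $\delta$-pseudo-orbit is a finite or infinite sequence $x_0,x_1,\dots$ with $d(f(x_j),x_{j+1})\le\delta$ for all $j$. For $0<\alpha\le 1$, the map has the \emph{$\alpha$-H\"older shadowing property} if there is $C>0$ such that, for every $\delta>0$ and every $\delta$-pseudo-orbit, some $y\in\Sph$ satisfies $d(f^j(y),x_j)\le C\delta^\alpha$ for all $j$. Thus $\alpha$ is the proportion of the digits in a computed orbit that can be trusted for all time.

Hyperbolic systems have this property with $\alpha=1$, and a large exponent is known to force some form of hyperbolicity. Pilyugin and Tikhomirov \cite{PT} proved that a diffeomorphism with $\alpha=1$ is structurally stable, and Tikhomirov \cite{T} extended this to $\alpha>1/2$ for $C^2$ diffeomorphisms. Koropecki and Pujals \cite{KP} showed that $\alpha>1/2$ rules out turning points for transitive $C^2$ circle maps with finitely many of them. On the other side, the experiments of Hammel, Yorke and Grebogi \cite{HYG} suggest that $\sqrt\delta$ is the accuracy attained, over long finite times, by typical non-hyperbolic maps.

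These results leave open which systems lie exactly on the threshold $\alpha=1/2$. We solve this problem for rational maps. The answer is a condition which is familiar from other parts of one-dimensional dynamics \cite{GS,RL2}. A critical point $c\in J$ is \emph{summable} if
\[
\sum_{n\ge 0}\frac{1}{|Df^n(f(c))|}<\infty ;
\]
in particular, the orbit of $f(c)$ contains no critical point. The map $f$ is \emph{summable} if it has no parabolic cycle and all its critical points in $J$ are summable.

\begin{theorem}\label{th:main}
A rational map has the $\frac12$-H\"older shadowing property if and only if it is summable and its critical points in the Julia set are simple.
\end{theorem}

No hypothesis is made on the recurrence of the critical points or on the topology of $J$. Shadowing without a rate was obtained for some quadratic Julia sets in \cite{BR,BMR}. We are not aware of an earlier H\"older estimate for a rational map with a recurrent critical point in $J$, nor of an earlier characterization of summability by a property of orbits that does not involve derivatives.

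Theorem \ref{th:main} combines two statements which allow critical points of any order. Let $\ell(f)$ be the largest local degree of $f$ at a point of $J$.

\begin{theorem}\label{th:nec}
Suppose that $f$ has the $\alpha$-H\"older shadowing property. Then $f$ has no parabolic cycle and $\alpha\le 1/\ell(f)$. If $\alpha=1/\ell(f)$, then every critical point in $J$ of local degree $\ell(f)$ is summable.
\end{theorem}

\begin{theorem}\label{th:suff}
Every summable rational map has the $\frac{1}{\ell(f)}$-H\"older shadowing property.
\end{theorem}

So the optimal exponent of a summable map is $1/\ell(f)$. When all critical points in $J$ have the same local degree, as for $z^k+c$, this exponent is attained only by summable maps. When the local degrees differ, we do not know what it imposes on the critical points of lower degree.

A map with $\ell(f)=1$ and no parabolic cycle is hyperbolic. Hence we obtain the following.

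\begin{corollary}
A rational map has the $\alpha$-H\"older shadowing property for some $\alpha>1/2$ if and only if it is hyperbolic.
\end{corollary}

The threshold, in contrast, carries many non-hyperbolic maps. The Collet--Eckmann condition (exponential growth of $|Df^n(f(c))|$) implies that $c$ is summable, and the maps with a parabolic cycle or a multiple critical point form a null set. The abundance of Collet--Eckmann maps, proved in \cite{As}, \cite{GSw,Sm} and \cite{AM} respectively, therefore gives the three items below.

\begin{corollary}
The $\frac12$-H\"older shadowing property holds
\begin{enumerate}
\item on a set of non-hyperbolic rational maps of positive Lebesgue measure, in every degree;
\item for $z^2+c$, for harmonic-almost every $c$ in the boundary of the Mandelbrot set;
\item for $z^2+c$, for Lebesgue-almost every $c\in[-2,1/4]$.
\end{enumerate}
\end{corollary}

By the last item, the noisy orbits of almost every real quadratic map are followed forever, within $C\sqrt\delta$, by \emph{complex} orbits. We make no claim about real ones.

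A related problem is how the Julia set depends on the map. Douady \cite{D} described the points of continuity for polynomials. Rivera-Letelier \cite{RL1} proved a H\"older estimate with exponent $1/k$ in the family $z^k+c$, at the parameters where the critical point is non-recurrent and belongs to the Julia set. We extend his estimate to all summable rational maps. Let $\Rat$ be the manifold of rational maps of the same degree as $f$, let $\dist$ be the distance given by a Riemannian metric on it, and let $d_H$ be the Hausdorff distance.

\begin{theorem}\label{th:julia}
If $f$ is summable, there is $C>0$ such that
\[
d_H(J(f),J(g))\le C\dist(f,g)^{1/\ell(f)}
\]
for every $g$ in a neighborhood of $f$ in $\Rat$.
\end{theorem}

We close this introduction with an outline of the proofs. For Theorem \ref{th:nec} we use pseudo-orbits which start at a critical point. A single jump at the critical value, as used in \cite{KP}, bounds the exponent. Many smaller jumps, aligned so that their effects add up, bound the series. In both cases we apply the shadowing property repeatedly and conclude that the critical value would otherwise be in the Fatou set.

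Theorems \ref{th:suff} and \ref{th:julia} rest on expansion estimates which hold along every pseudo-orbit, down to the scale of its errors (Proposition \ref{pro:est}). We start from Rivera-Letelier's results on true orbits \cite{RL2} and argue by induction on the scale. The idea of binding a perturbed orbit to a summable critical orbit, in order to obtain estimates of this type, comes from Shen's work on the stochastic stability of interval maps \cite{Sh}. Since the estimates hold for all pseudo-orbits, we can then remove the errors along a homotopy and bound the speed at which each point moves.

\section{Shadowing implies summability: proof of Theorem \ref{th:nec}}

\subsection{A criterion for belonging to the Fatou set}

\begin{lemma}\label{lem:fatou}
Let $v\in\Sph$ and $M,\beta>0$. Suppose that for every $w$ close enough to $v$ there is $w'$ with
\[
d(w',v)\le \tfrac12 d(w,v)\quad\text{and}\quad \sup_{j\ge0}d(f^j(w),f^j(w'))\le M\,d(w,v)^\beta .
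\]
Then $v\notin J$.
\end{lemma}

\begin{proof}
Applying the hypothesis to $w$, then to $w'$, and so on, we obtain a sequence converging to $v$. Adding the estimates gives
\[
d(f^j(w),f^j(v))\le M(1-2^{-\beta})^{-1}d(w,v)^\beta\quad\text{for all } j\ge0 .
\]
So all the images of a small disc around $v$ have diameter less than $\diam J$. But the large iterates of a disc meeting $J$ cover $J$.
\end{proof}

In the rest of this section $f$ has the $\alpha$-H\"older shadowing property with constant $C$.

\subsection{Jumps along a critical orbit}

\begin{proposition}\label{pro:order}
If $z\in J$ and $f^m$ has local degree $k$ at $z$, where $m\ge1$, then $\alpha\le 1/k$.
\end{proposition}

\begin{proof}
Let $v=f^m(z)$, let $w$ be close to $v$, and put $\delta=d(w,v)$. The sequence
\[
z,\ f(z),\ \dots,\ f^{m-1}(z),\ w,\ f(w),\ \dots
\]
is a $\delta$-pseudo-orbit. Let $y$ shadow it and put $w'=f^m(y)$. The orbits of $w$ and $w'$ stay within $C\delta^\alpha$ of each other. Moreover $d(y,z)\le C\delta^\alpha$, so $d(w',v)=O(\delta^{k\alpha})$. If $k\alpha>1$, Lemma \ref{lem:fatou} gives $v\notin J$, which is false.
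\end{proof}

\begin{proposition}\label{pro:series}
If $c\in J$ has local degree $k\ge2$ and $\alpha=1/k$, then $c$ is summable.
\end{proposition}

\begin{proof}
Let $v=f(c)$ and $D_j=|Df^j(v)|$. No $D_j$ vanishes, since otherwise $f^{j+1}$ would have local degree greater than $k$ at $c$, against Proposition \ref{pro:order}. Put $\sigma_j=\sum_{i=0}^j1/D_i$. Choose $a$ such that $d(f(y),v)\le a\,d(y,c)^k$ for $y$ near $c$. Assume, for a contradiction, that $\sigma_n\ge4aC^k$ for some $n$, which we fix.

Let $w$ be a point with $r=d(w,v)$ so small that $|Df^j|\le2D_j$ on $\ol{B}(v,r)$ for $j\le n$. For $0\le j\le n$ let $w_j$ be the point of the geodesic segment from $v$ to $w$ at distance $r\sigma_j/\sigma_n$ from $v$. Let $w_j=w$ for $j>n$. Define
\[
x_0=c,\qquad x_{j+1}=f^j(w_j)\quad (j\ge0).
\]
We have $d(v,w_0)=r/\sigma_n$, and $d(w_{j-1},w_j)=r/(\sigma_nD_j)$ for $1\le j\le n$. Hence $(x_j)$ is a $\delta$-pseudo-orbit with $\delta=2r/\sigma_n$. Let $y$ shadow it and put $w'=f(y)$. For small $r$,
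\[
d(w',v)\le aC^k\delta\le r/2,\qquad
d(f^j(w),f^j(w'))\le C\delta^{1/k}+2r\max_{i\le n}D_i\quad(j\ge0).
\]
The last bound is $O(r^{1/k})$, so Lemma \ref{lem:fatou} gives $v\notin J$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:nec}}
It only remains to exclude parabolic cycles. Suppose that $O$ is one, and let $O'$ be a repelling cycle. Choose $\epsilon<d(O,O')$ and a closed disc $\ol{B}(z,\epsilon)$ in the basin of $O$. For any $\delta>0$, we can follow the orbit of $z$ until it is very close to $O$ and then jump by at most $\delta$ to an iterated preimage of $O'$, because these preimages are dense in $J\supset O$. An orbit staying within $\epsilon$ of this pseudo-orbit would converge to $O$ and would eventually stay within $\epsilon$ of $O'$. This is impossible. \qed

\section{Expansion along pseudo-orbits}

From now on $f$ is summable. If $\ell(f)=1$, then $f$ is hyperbolic and Theorems \ref{th:suff} and \ref{th:julia} are classical. So we assume that $\ell=\ell(f)\ge2$.

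\subsection{Neighborhoods of the critical points}

Let $\Cr$ be the set of critical points in $J$, let $\ell_c$ be the local degree at $c\in\Cr$, and put $\rho(z)=d(z,\Cr)$. For $v\in f(\Cr)$ write $v_j=f^j(v)$ and $D_j=|Df^j(v)|$. By summability $v_j\notin\Cr$ for all $j\ge0$, and $D_j\to\infty$.

For $0<\eta<1$ let $V_c(\eta)$ be the component of $f^{-1}(B(f(c),\eta))$ containing $c$, and put
\[
V(\eta)=\bigcup_{c\in\Cr}V_c(\eta),\qquad r_c(\eta)=\eta^{1/\ell_c},\qquad \lambda=2^{-1/\ell}.
\]
Note that $r_c(\eta)\le\eta^{1/\ell}$, that $r_c(\eta)\le\lambda r_c(2\eta)$, and that $r_c(4\eta)\le2r_c(\eta)$.

Fix a closed neighborhood $U_0$ of $J$ with no critical point outside $\Cr$. In suitable coordinates near $c$, the map is $z\mapsto z^{\ell_c}$. Hence there are $a\ge2$ and $\eta_*>0$ with the following properties. The sets $V_c(\eta_*)$ are discs with disjoint closures, on which $\rho=d(\cdot,c)$ and $|Df|\le a\rho^{\ell_c-1}$. For $\eta\le\eta_*/2$,
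\begin{gather}
B(c,r_c(\eta)/a)\subset V_c(\eta)\subset B(c,ar_c(\eta)),\label{eq:size}\\
\frac{\eta}{a\,r_c(\eta)}\le|Df|\le\frac{a\,\eta}{r_c(\eta)}\quad\text{on }V_c(2\eta)\sm V_c(\eta),\label{eq:der}
\end{gather}
and any two points of $V_c(\eta)$ are joined inside it by a smooth path of length at most $ar_c(\eta)$. Finally, for $x\in U_0\sm\Cr$,
\begin{equation}\label{eq:dist}
\Big|\log\frac{|Df(z)|}{|Df(x)|}\Big|\le a\,\frac{d(x,z)}{\rho(x)}\quad\text{whenever } d(x,z)\le\rho(x)/a .
\end{equation}

We use the following known facts. The first is due to Graczyk and Smirnov \cite{GS}. The other two are due to Rivera-Letelier \cite[Corollary 8.3 and Theorem A]{RL2}; see also \cite{LR}.

\begin{theorem}\label{th:known}
Let $f$ be summable.
\begin{enumerate}
\item The Fatou set is the union of the basins of finitely many attracting cycles.
\item For every neighborhood $V$ of $\Cr$, the map $f$ is uniformly expanding on $\{z\in J: f^j(z)\notin V\text{ for all }j\ge0\}$.
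\item For every $R>1$, all sufficiently small $\eta$, all $c\in\Cr$ and all $n\ge0$, each component $W$ of $f^{-n}(V_c(R\eta))$ with $d(W,f(\Cr))\le\eta$ has diameter less than $\eta$.
\end{enumerate}
\end{theorem}

\subsection{Passages}

Let $\kappa>0$ be a small constant, to be fixed in \S\ref{sec:proofest}. Let $U$ be the closed $\kappa$-neighborhood of $J$. We always assume that $U\subset U_0$ and that $U$ contains no attracting periodic point.

\begin{definition}
An \emph{$\eta$-passage} is a $\min\{\eta,\kappa\}$-pseudo-orbit $x=(x_0,\dots,x_n)$, $n\ge0$, with $x_j\in U\sm V(\eta)$ for $j<n$. It is \emph{critical} if $d(x_0,f(\Cr))\le4\eta$. It \emph{lands} (at $c$) if $x_n\in\ol{V_c(4\eta)}$.
\end{definition}

For a passage $x$ we write $P_j=\prod_{i<j}|Df(x_i)|$ and
\[
S(x)=\sum_{j=0}^n\frac1{P_j},\qquad T(x)=\sum_{j=0}^{n-1}\frac{P_j}{\rho(x_j)},\qquad Q_\eta(x)=\frac{r_c(\eta)}{P_n}.
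\]
The last quantity is defined when $x$ lands at $c$. To first order, $S$ measures the effect on $x_0$ of the errors, and $Q_\eta$ the effect of moving $x_n$ across $V_c(\eta)$. The sum $T$ controls distortion.

The goal of this section is the next statement. A \emph{scale} is a number $2^{-k}\eta_0$ with $k\ge0$.

\begin{proposition}\label{pro:est}
There are $\eta_0,\kappa>0$ and $A\ge1$ such that, for every scale $\eta$ and every $\eta$-passage $x$:
\begin{enumerate}
\item $S(x)\le A\eta^{1/\ell-1}$, and if $x$ lands then $Q_\eta(x)\le A\eta^{1/\ell}$;
\item if $x$ is critical, then $S(x)\le A$;
\item if $x$ is critical and lands, then $Q_\eta(x)\le\epsilon\eta$, for any given $\epsilon>0$, provided $\eta$ is small enough in terms of $\epsilon$.
\end{enumerate}
\end{proposition}

We first treat a single value of $\eta$, allowing $\kappa$ to depend on it.

\begin{lemma}\label{lem:exp}
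For each $\eta\le\eta_*$ there are $M\ge1$ and $\mu>1$ such that, for all small $\kappa$, every $\eta$-passage satisfies $P_n\ge\mu^n/M$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of points of $J$ whose orbit avoids $V(\eta)$. By Theorem \ref{th:known}(2), $|Df^N|>2$ on $\Lambda$ for some $N$. There is $N'\ge N$ such that, for small $\kappa$, every $\eta$-passage with $n\ge N'$ has $P_N\ge2$. Otherwise a limit with $\kappa\to0$ and $n\to\infty$ would give a point of $\Lambda$ where $|Df^N|\le2$. Now cut a passage into blocks of length $N$ followed by fewer than $N'$ steps, and use that $|Df|$ is bounded away from zero on $U_0\sm V(\eta)$.
\end{proof}

\begin{lemma}\label{lem:base}
Given $\theta>0$, the following holds for every sufficiently small $\eta$. If $\kappa$ is small enough in terms of $\eta$, then $Q_\eta(x)\le\theta\eta$ for every critical $\eta$-passage which lands.
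\end{lemma}

\begin{proof}
Suppose first that $x$ is a segment of a true orbit, landing at $c$. Let $R$ be large, and let $W_j$ be the component of $f^{j-n}(V_c(R\eta))$ containing $x_j$. For small $\eta$ no $W_j$ contains a critical point of the Fatou set, since the orbits of these points stay away from $J$. If $W_j$ contained $c'\in\Cr$ for some $j<n$, Theorem \ref{th:known}(3) would give $\diam W_{j+1}<\eta$. Then $x_j\in W_j\subset V_{c'}(\eta)$, which is excluded.

So $f^n\colon W_0\to V_c(R\eta)$ is a conformal isomorphism. The same theorem, with $4\eta$ in place of $\eta$, gives $\diam W_0<4\eta$. By \eqref{eq:size}, for large $R$ the set $V_c(R\eta)$ contains the disc of radius $R^{1/\ell}r_c(\eta)/(2a)$ about $x_n$. The Schwarz lemma yields $Q_\eta(x)\le16aR^{-1/\ell}\eta$, which is at most $\theta\eta/2$ for large $R$.

Now fix such an $\eta$, and suppose that the conclusion fails for a sequence $\kappa\to0$. By Lemma \ref{lem:exp} the offending passages have bounded length. A subsequence converges to a true orbit segment which is a critical passage, lands, and has $Q_\eta\ge\theta\eta$. This contradicts the first part.
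\end{proof}

\subsection{Following a critical orbit}

Define
\[
C_1=8+4\max_{v\in f(\Cr)}\sum_{j\ge0}\frac1{D_j},\qquad b=\frac{\log2}{aC_1}.
\]

\begin{lemma}\label{lem:bind}
Let $x=(x_0,\dots,x_n)$ be an $\eta$-passage with $d(x_0,v)\le4\eta$, where $v\in f(\Cr)$. Suppose that $\eta T(x)\le b$. Then
\[
\tfrac12\le D_j/P_j\le2\quad\text{and}\quad d(x_j,v_j)\le C_1\eta P_j\qquad(0\le j\le n),
\]
and $d(x_j,v_j)\le\rho(x_j)/a$ for $j<n$.
\end{lemma}

\begin{proof}
Put $e_j=d(x_j,v_j)$ and $\gamma_j=a\sum_{i<j}e_i/\rho(x_i)$. Let $j\le n$, and assume that $e_i\le C_1\eta P_i$ for $i<j$. Then $\gamma_j\le aC_1\eta T(x)\le\log2$, and in particular $e_i\le\rho(x_i)/a$ for $i<j$. By \eqref{eq:dist} we get $|\log(D_i/P_i)|\le\log2$ for $i\le j$, and
\[
e_{i+1}\le\exp(\gamma_{i+1}-\gamma_i)\,|Df(x_i)|\,e_i+\eta\qquad(i<j).
\]
Therefore
\[
\frac{e_j}{P_j}\le\exp(\gamma_j)\Big(4\eta+\sum_{i=1}^j\frac{\eta}{P_i}\Big)\le2\eta\Big(4+\sum_{i=1}^j\frac{2}{D_i}\Big)\le C_1\eta ,
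\]
which closes the induction.
\end{proof}

\subsection{Changing the scale}

Put $\tau=(1-\lambda)/2$ and $\theta=\tau/(2a)$. Fix $\eta_0\le\eta_*/8$ so small that Lemma \ref{lem:base} applies to this $\theta$ and to all $\eta\le\eta_0$, and that for every $v\in f(\Cr)$
\begin{equation}\label{eq:tail}
\sum\Big\{\frac1{D_{j+1}}:\ j\ge0,\ \rho(v_j)\le2a\eta_0^{1/\ell}\Big\}\le\frac1{16a^2}.
\end{equation}
This is possible because the series converges and $v_j\notin\Cr$.

Apply Lemma \ref{lem:exp} to all the segments of an $\eta_0$-passage. We obtain $\kappa_0>0$ and $B\ge a$ such that, whenever $\kappa\le\kappa_0$, every $\eta_0$-passage satisfies
\begin{equation}\label{eq:top}
S(x)\le B,\qquad\text{and if it lands,}\quad Q_{\eta_0}(x)\le B,\quad Q_{\eta_0}(x)T(x)\le B .
\end{equation}
We assume $\kappa\le\kappa_0$ from now on.

Call a scale $\eta$ \emph{good} if $Q_\eta(x)\le\theta\eta$ for every critical $\eta$-passage which lands. Let $A_\eta$ be the supremum of $S$ over the critical $\eta$-passages.

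If $x=(x_0,\dots,x_n)$ is an $\eta$-passage and $m\ge\eta$ is a scale, let $t_m$ be the first $j<n$ with $x_j\in V(m)$. Put $t_m=n$ if there is no such $j$. Then $x^m=(x_0,\dots,x_{t_m})$ is an $m$-passage. It is critical if $x$ is, and it lands if $t_m<n$ or if $x$ lands.

\begin{lemma}\label{lem:scale}
Let $\eta<\eta_0$ be a scale such that all larger scales are good, and let $x$ be an $\eta$-passage.
\begin{enumerate}
\item If $x$ lands, then $Q_\eta(x)\le\lambda Q_{2\eta}(x^{2\eta})$.
\item If $x$ lands, then $Q_\eta(x)T(x)\le B$.
\item If $t_{2\eta}<n$, then $S(x)\le S(x^{2\eta})+2a^2A_{2\eta}/P_{t_{2\eta}+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1<\dots<s_k$ be the times $j<n$ with $x_j\in V(2\eta)$, say $x_{s_i}\in V_{c_i}(2\eta)$. Put $s_0=-1$ and $s_{k+1}=n$. If $x$ lands, let $c_{k+1}$ be the point where it does. The pieces
\[
x^{(i)}=(x_{s_{i-1}+1},\dots,x_{s_i}),\qquad1\le i\le k+1,
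\]
are $2\eta$-passages, and $x^{(1)}=x^{2\eta}$. All but possibly the first are critical. All but possibly the last land, and the last lands if $x$ does.

Whenever $c_i$ is defined, put $q_i=r_{c_i}(\eta)/P_{s_i}$. By \eqref{eq:der},
\begin{equation}\label{eq:q}
\frac{q_i}{a\eta}\le\frac1{P_{s_i+1}}\le\frac{aq_i}{\eta}\qquad(i\le k).
\end{equation}
Since $2\eta$ is good,
\begin{equation}\label{eq:geom}
q_{i+1}\le\frac{Q_{2\eta}(x^{(i+1)})}{P_{s_i+1}}\le2\theta\eta\cdot\frac{aq_i}\eta=\tau q_i .
\end{equation}
If $x$ lands, then $Q_\eta(x)=q_{k+1}\le q_1\le\lambda Q_{2\eta}(x^{2\eta})$. This is (1).

We prove (2) by induction on the scale, starting from \eqref{eq:top}. By the inductive hypothesis, the terms of $T(x)$ with $s_{i-1}<j<s_i$ add up to at most
\[
BP_{s_i}/r_{c_i}(2\eta)\le\lambda B/q_i .
\]
By \eqref{eq:size}, the term $j=s_i$ with $i\le k$ is at most $a/q_i$. Using \eqref{eq:geom} and $B\ge a$,
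\[
q_{k+1}T(x)\le\frac{\lambda B+a\tau}{1-\tau}\le\frac{\lambda+\tau}{1-\tau}\,B=B .
\]

For (3), we have
\[
S(x)=S(x^{2\eta})+\sum_{i=1}^k\frac{S(x^{(i+1)})}{P_{s_i+1}} .
\]
By \eqref{eq:q}, \eqref{eq:geom} and $\tau\le1/2$, the sum is at most $2aA_{2\eta}q_1/\eta\le2a^2A_{2\eta}/P_{s_1+1}$.
\end{proof}

\begin{lemma}\label{lem:small}
For each $\epsilon>0$ there is $\eta(\epsilon)>0$, independent of $\kappa$, with the following property. If $\eta\le\eta(\epsilon)$ is a scale and all larger scales are good, then $Q_\eta(x)\le\epsilon\eta$ for every critical $\eta$-passage which lands.
\end{lemma}

\begin{proof}
Choose $p\ge1$ with $B\lambda^p\le b\epsilon$, put $K=2^p$, and assume $K\eta\le\eta_0$. Suppose that $Q_\eta(x)>\epsilon\eta$. Let $x'=x^{K\eta}$ and $t=t_{K\eta}$. Let $c$ be the point where $x'$ lands, and put $r=r_c(K\eta)$. Applying Lemma \ref{lem:scale}(1) $p$ times,
\[
r/P_t=Q_{K\eta}(x')\ge\lambda^{-p}\epsilon\eta\ge B\eta/b .
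\]
Hence $\eta P_t\le br/B$, and Lemma \ref{lem:scale}(2) (or \eqref{eq:top}) gives $\eta T(x')\le b$.

Now $x'$ is also an $\eta$-passage, so Lemma \ref{lem:bind} applies to it, for some $v\in f(\Cr)$. It gives
\[
d(v_t,c)\le2ar+C_1\eta P_t\le3ar ,
\]
and then, for small $\eta$,
\[
D_{t+1}\le2P_t\cdot a(3ar)^{\ell_c-1}\le(3a)^{\ell}\,r^{\ell_c}/\eta=(3a)^\ell K .
\]
Since $D_j\to\infty$, the time $t$ is bounded in terms of $K$. So $\rho(v_t)$ is bounded below by a positive number depending only on $K$. This contradicts $\rho(v_t)\le3a(K\eta)^{1/\ell}$ when $\eta$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{pro:est}}\label{sec:proofest}

Only finitely many scales exceed $\eta(\theta)$. By Lemma \ref{lem:base} we can fix $\kappa\le\kappa_0$ so that all of them are good. By Lemma \ref{lem:small} and induction, every scale is good. The same lemma now gives (3).

Iterating Lemma \ref{lem:scale}(1) and using \eqref{eq:top}, every $\eta$-passage which lands satisfies
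\begin{equation}\label{eq:Q}
Q_\eta(x)\le B(\eta/\eta_0)^{1/\ell}.
\end{equation}
This is the second half of (1).

It remains to bound $S$. Let $\eta<\eta_0$ be a scale and $x$ an $\eta$-passage. Call a scale $m>\eta$ \emph{active} if $t_m<t_{m/2}$. The times $t_m$ of the active scales are distinct and smaller than $n$, and $x_{t_m}\in V(m)\sm V(m/2)$. Apply Lemma \ref{lem:scale}(3) to $x,x^{2\eta},x^{4\eta},\dots$, and use \eqref{eq:top}. With $A'=\max_{m>\eta}A_m$, we obtain
\begin{equation}\label{eq:S}
S(x)\le B+2a^2A'\sum_{m\text{ active}}\frac1{P_{t_m+1}} .
\end{equation}
By \eqref{eq:der}, for an active scale,
\begin{equation}\label{eq:active}
1/P_{t_m+1}\le2a\,Q_m(x^m)/m .
\end{equation}
Together with \eqref{eq:Q}, this bounds the sum in \eqref{eq:S} by a constant times $\eta^{1/\ell-1}$. So every $A_\eta$ is finite, by induction, and the first half of (1) will follow from (2).

\begin{claim}
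If $\eta$ is small enough and $x$ is critical, the sum in \eqref{eq:S} is at most $1/(4a^2)$.
\end{claim}

\begin{proof}
Let $v\in f(\Cr)$ satisfy $d(x_0,v)\le4\eta$, and let $N\le n$ be the largest integer with $\eta T(x_0,\dots,x_N)\le b$. Fix $K=2^p$ with $6aB/(bK)\le1/(16a^2)$. We split the active scales into three groups.

Suppose first that $t_m<N$. Lemma \ref{lem:bind} gives $P_{t_m+1}\ge D_{t_m+1}/2$ and
\[
\rho(v_{t_m})\le2\rho(x_{t_m})\le2a\eta_0^{1/\ell}.
\]
By \eqref{eq:tail}, these scales contribute at most $1/(8a^2)$.

Suppose next that $t_m\ge N$ and $m>K\eta$. By the maximality of $N$, Lemma \ref{lem:scale}(2) (or \eqref{eq:top}) and \eqref{eq:size},
\[
\frac b\eta<T(x^m)+\frac{P_{t_m}}{\rho(x_{t_m})}\le\frac{B+2a}{Q_m(x^m)}\le\frac{3B}{Q_m(x^m)} .
\]
By \eqref{eq:active}, such a scale contributes at most $6aB\eta/(bm)$. The total is at most $6aB/(bK)\le1/(16a^2)$.

The remaining scales satisfy $m\le K\eta$, so there are at most $p$ of them. By \eqref{eq:active} and item (3), which is already proved, they contribute at most $1/(16a^2)$ when $\eta$ is small.
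\end{proof}

The Claim and \eqref{eq:S} give $A_\eta\le B+\frac12\max_{m>\eta}A_m$ for all small scales. Hence the numbers $A_\eta$ are bounded, which is (2). \qed

\section{Summability implies shadowing: proof of Theorem \ref{th:suff}}

\subsection{Removing the errors}

Let $U'$ be the closed $\kappa/2$-neighborhood of $J$. We prove a statement in which the endpoint is prescribed and the shadowing orbit may belong to a nearby map. Both features will be needed for Theorem \ref{th:julia}.

\begin{proposition}\label{pro:shadow}
There are $C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $g\in\Rat$ satisfy $\dist(f,g)\le\delta$. Let $x_0,\dots,x_n$ be a $\delta$-pseudo-orbit of $f$ with $x_j\in U'$ for $j<n$, and let $d(y_n,x_n)\le\delta$. Then there are $y_0,\dots,y_{n-1}$ with
\[
g(y_j)=y_{j+1}\quad\text{and}\quad d(x_j,y_j)\le C\delta^{1/\ell}\qquad(0\le j<n).
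\]
\end{proposition}

We first set up the homotopy. Join $f$ to $g$ by a shortest geodesic $g_t$ in $\Rat$, $0\le t\le1$. Let $R_{j,t}$ be rotations of the sphere about a fixed axis (depending on $j$), through the angle $(1-t)\,d(f(x_j),x_{j+1})$, such that $R_{j,0}(f(x_j))=x_{j+1}$. Put $g_{j,t}=R_{j,t}\circ g_t$. Then $g_{j,0}(x_j)=x_{j+1}$ and $g_{j,1}=g$. There is $L\ge1$, depending only on $f$ and the metric on $\Rat$, such that everywhere on $\Sph$
\begin{equation}\label{eq:L}
d(g_{j,t},f)\le L\delta,\qquad|\partial_tg_{j,t}|\le L\delta,\qquad\big||Dg_{j,t}|-|Df|\big|\le L\delta .
\end{equation}

Let $\eta$ be the scale with $24LA\delta\le\eta<48LA\delta$. We take $\delta_0$ small throughout. In particular $L\delta\le\kappa$, and Proposition \ref{pro:est}(3) holds with $\epsilon=1/(16a)$.

\begin{lemma}\label{lem:segment}
Let $0\le p\le q\le n$, and suppose that $x_j\notin V(2\eta)$ for $p\le j<q$. Let $y_q$ be a point such that either
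\begin{enumerate}
\item[(a)] $d(x_q,y_q)\le\delta$, or
\item[(b)] $x_q,y_q\in V_c(4\eta)$ for some $c\in\Cr$.
\end{enumerate}
Then there is an orbit segment $y_p,\dots,y_q$ of $g$ with $d(x_j,y_j)\le C'\eta^{1/\ell}$, where $C'=1+2aA$. If $d(x_p,f(\Cr))\le3\eta$, then moreover $d(x_p,y_p)\le\eta/4$.
\end{lemma}

\begin{proof}
Choose a smooth path $z_q(t)$, $0\le t\le1$, from $x_q$ to $y_q$. In case (a) we take it with speed at most $Z_q=\delta$. In case (b) we take it inside $V_c(4\eta)$, with speed at most $Z_q=2ar_c(\eta)$. We look for paths $z_j(t)$, $p\le j<q$, satisfying
\begin{equation}\label{eq:path}
z_j(0)=x_j,\qquad g_{j,t}(z_j(t))=z_{j+1}(t),\qquad z_j(t)\in U\sm V(\eta).
\end{equation}

Suppose that they are defined on $[0,t_*]$. For each $t\le t_*$ and each $j$, the sequence $z=(z_j(t),\dots,z_q(t))$ is an $\eta$-passage, by \eqref{eq:L}. In case (b) it lands. Define $Z_j=Z_j(t)$ by the backward recursion
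\[
|Df(z_j(t))|\,Z_j=Z_{j+1}+2L\delta .
\]
Then $Z_j\le2L\delta\,S(z)$ in case (a), and $Z_j\le2L\delta\,S(z)+2a\,Q_\eta(z)$ in case (b). Proposition \ref{pro:est} gives
\begin{equation}\label{eq:speed}
Z_j\le C'\eta^{1/\ell}\ \text{ always},\qquad Z_j\le\eta/4\ \text{ if } d(z_j(t),f(\Cr))\le4\eta .
\end{equation}

In particular $Z_j\le1$, so for $j<q$
\[
\big(|Df(z_j(t))|-L\delta\big)Z_j\ge Z_{j+1}+L\delta>0 .
\]
By \eqref{eq:L}, the point $z_j(t)$ is therefore not critical for $g_{j,t}$, and the paths are smooth. Differentiating \eqref{eq:path},
\[
\big(|Df(z_j(t))|-L\delta\big)|\dot z_j|\le|\dot z_{j+1}|+L\delta .
\]
Backward induction gives $|\dot z_j|\le Z_j$. So \eqref{eq:speed} bounds the speeds of the paths.

We now check that $z_j(t_*)$ is interior to $U\sm V(\eta)$ for $j<q$. It is interior to $U$, since it lies within $C'\eta^{1/\ell}<\kappa/2$ of $x_j\in U'$. Suppose that $z_j(t_*)\in\ol{V_{c'}(\eta)}$ for some $c'\in\Cr$. Then $x_j\in V_{c'}(\eta_*)\sm V_{c'}(2\eta)$, so $d(f(x_j),f(c'))\ge2\eta$. Consequently
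\[
d(z_{j+1}(0),f(c'))\ge2\eta-\delta\ge\tfrac74\eta,\qquad d(z_{j+1}(t_*),f(c'))\le\eta+L\delta\le\tfrac54\eta .
\]
The path $z_{j+1}$ would cross an annulus of width $\eta/2$ in time at most $1$, while its speed there is at most $\eta/4$. This is impossible.

By the implicit function theorem, the paths extend beyond $t_*$ if $t_*<1$. By the speed bound, they extend to the closure of any interval on which they are defined. So they exist on $[0,1]$. Put $y_j=z_j(1)$. Both estimates follow from \eqref{eq:speed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:shadow}]
Cut the pseudo-orbit after each time $s<n$ with $x_s\in V(2\eta)$. We treat the resulting segments from last to first. To the last one we apply Lemma \ref{lem:segment}(a).

Suppose that the segment starting at time $s+1$ has been treated, where $x_s\in V_c(2\eta)$. Since $d(x_{s+1},f(c))\le2\eta+\delta$, the lemma gives
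\[
d(y_{s+1},f(c))\le2\eta+\delta+\eta/4<3\eta .
\]
The map $f\colon V_c(4\eta)\to B(f(c),4\eta)$ is proper of positive degree. Since $L\delta<\eta$, no map $g_t$ takes the value $y_{s+1}$ on the boundary of $V_c(4\eta)$. By the argument principle there is $y_s\in V_c(4\eta)$ with $g(y_s)=y_{s+1}$. So Lemma \ref{lem:segment}(b) applies to the segment ending at time $s$.

In the end $d(x_j,y_j)\le C'\eta^{1/\ell}$ for all $j$, and $\eta<48LA\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:suff}}
Since the sphere is bounded, it suffices to consider small $\delta$. Let $(x_j)_{j\ge0}$ be a $\delta$-pseudo-orbit. If it stays in $U'$, apply Proposition \ref{pro:shadow} with $g=f$ and $y_n=x_n$ for each $n$. Any accumulation point of the resulting points $y_0$ shadows it within $C\delta^{1/\ell}$.

Otherwise let $n$ be the first time with $x_n\notin U'$. The proposition gives $y_0$ with $f^n(y_0)=x_n$ whose orbit shadows $x_0,\dots,x_n$. By Theorem \ref{th:known}(1), the closure $X$ of $\Sph\sm U'$ is a compact subset of the attracting basins. So a fixed iterate of $f$ sends $X$ into a small neighborhood of the attracting cycles, where $f$ is a contraction for an adapted metric. It follows that $d(f^j(x_n),x_{n+j})\le C''\delta$ for all $j\ge0$, with $C''$ depending only on $f$. \qed

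\section{H\"older continuity of the Julia set: proof of Theorem \ref{th:julia}}

Let $\delta=\dist(f,g)>0$ be small. The set $X$ defined above is attracted by the continuations of the attracting cycles of $f$, so $J(g)\subset U'$.

Let $z\in J(g)$. Its orbit under $g$ is an $L\delta$-pseudo-orbit of $f$ contained in $U'$. By Theorem \ref{th:suff} it is shadowed within $O(\delta^{1/\ell})$ by the $f$-orbit of a point $y$. This orbit stays in the closed set $U$, which contains no attracting periodic point. By Theorem \ref{th:known}(1), $y\in J(f)$. Thus $d(z,J(f))=O(\delta^{1/\ell})$, uniformly in $z$.

For the other inclusion, fix a repelling periodic point $w$ of $f$. Its continuation $w_g\in J(g)$ satisfies $d(w,w_g)\le M\delta$, with $M\ge1$ independent of $g$. Suppose that $f^n(z)=w$. Apply Proposition \ref{pro:shadow}, with $M\delta$ in place of $\delta$, to $x_j=f^j(z)$ and $y_n=w_g$. We obtain $y_0\in g^{-n}(w_g)\subset J(g)$ with $d(z,y_0)\le C(M\delta)^{1/\ell}$. The iterated preimages of $w$ are dense in $J(f)$, so the same bound holds for the distance from any point of $J(f)$ to $J(g)$. \qed

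\begin{remark}
The exponent cannot be improved in general. Take $f(z)=z^2-2$ and $g(z)=z^2-2-t$ with $t>0$. Then $0\in J(f)$, while $J(g)\subset[-\beta,\beta]$, where $\beta\le2+t/3$ is the larger fixed point of $g$. Every $z\in J(g)$ satisfies $g(z)\ge-\beta$, and hence $z^2\ge2t/3$.
\end{remark}

\end{document}
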